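\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\zip}{\mathsf{zip}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{An elementary proof that the stack of $G$-zips\\ is a Mori dream space}
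\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koskivirta proved that the Cox ring of the stack of $G$-zips is finitely generated. We give a short proof of this theorem, for every reductive group and every cocharacter, directly from the definition of the stack. It uses neither the description of global sections due to Imai--Koskivirta nor the classification of zip strata. Independently, we deduce from a theorem of Grosshans that the ring of vector-valued automorphic forms on this stack is finitely generated, as Koskivirta conjectured.
\end{abstract}

\section{Introduction}

This paper concerns a finiteness property of mod $p$ automorphic forms. Let $G$ be a connected reductive $\FF_p$-group and $\mu$ a cocharacter of $G$ over $k=\overline{\FF}_p$. From these data, Pink--Wedhorn--Ziegler (\cite{PWZ11,PWZ15}) construct the stack of $G$-zips $\GZip^\mu=[E\backslash G_k]$. When $(G,\mu)$ comes from a Hodge-type Shimura variety with good reduction, the special fiber maps smoothly to $\GZip^\mu$ (\cite{Zha18}), and sections of vector bundles on the stack pull back to automorphic forms.

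Each character $\lambda$ of the centralizer $L$ of $\mu$ defines a line bundle $\Lcal(\lambda)$ on $\GZip^\mu$. In \cite{Kos24}, Koskivirta introduced the ring
\[
\Cox(\GZip^\mu):=\bigoplus_{\lambda\in X^*(L)}H^0(\GZip^\mu,\Lcal(\lambda))
\]
and established the following result (\emph{loc.\ cit.}, Theorem 2), of which we give a new proof.

\begin{thm1}[Theorem \ref{thm-main}]
For every pair $(G,\mu)$, the $k$-algebra $\Cox(\GZip^\mu)$ is finitely generated; that is, $\GZip^\mu$ is a Mori dream space.
\end{thm1}

The proof in \cite{Kos24} has three parts. First, the weights of nonzero sections are determined, and seen to span a polyhedral cone. This rests on the main theorem of Imai--Koskivirta \cite{IK21}, which expresses global sections through a Brylinski--Kostant filtration and in turn depends on the classification of $E$-orbits in \cite{PWZ11}. Second, the Cox ring is shown to be integrally closed. Third, it is realized as the integral closure of a finitely generated algebra in a finite field extension, and the finiteness theorem for integral closures is applied.

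Our proof needs none of these steps; in particular, we never compute which weights occur. We check by hand that the $E$-orbit of $1$ is open in $G_k$. A section is then determined by its weight up to a scalar, and its zeros lie on a fixed finite set of divisors. Comparing orders of vanishing along them shows that finitely many sections generate the ring. Apart from the basic theory of linear algebraic groups, we only use that a rational function without poles on a smooth variety is regular.

Both halves of the argument have precedents. The openness of the orbit of $1$ is known as a consequence of the classification \cite[Theorem 7.5]{PWZ11}, see \cite[\S3.2]{KW18}. Our direct proof combines the tangent space computation behind Lang's theorem (\cite{Lan56}) with an iteration of the Frobenius and the Levi projection. Koskivirta--Wedhorn use a similar iteration to study the stabilizer of $1$, and they also note that a section is determined by one value (\cite[Lemma 3.2.1, Proposition 3.3.1]{KW18}). Controlling semi-invariant functions by their divisors outside an open orbit is a classical method for prehomogeneous vector spaces (\cite[\S4]{SK77}) and for spherical varieties (see e.g.\ \cite[\S5]{ACF18}). It appears in \cite[\S4.5]{Kos24} under the hypothesis $\Pic(G)=0$, which makes every divisor principal. We avoid this hypothesis by taking minimal elements, as in the standard deduction of Gordan's lemma from Dickson's lemma (\cite{Dic13}).

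As a complement, we consider the larger ring $R_{\zip}$ formed by the sections of all automorphic vector bundles on $\GZip^\mu$. Its finite generation is \cite[Conjecture 5.1.4]{Kos19}, restated as Conjecture 1 in \cite{Kos24}. Those papers prove it for $\Sp_4$ with its Siegel cocharacter, for the forms of $\GL_3$, and when $\mu$ is central or regular. We observe that the general case follows by applying a theorem of Grosshans twice.

\begin{thm2}[Theorem \ref{thm-Rzip}]
For every pair $(G,\mu)$, the $k$-algebra $R_{\zip}$ is finitely generated.
\end{thm2}

The paper is organized as follows. Chapter 2 recalls the definition of $\GZip^\mu$ and produces the open orbit. Theorem 1 is proved in Chapter 3. Chapter 4 contains the proof of Theorem 2, and plays no role in that of Theorem 1.

\section{\texorpdfstring{The stack of $G$-zips}{The stack of G-zips}}

\subsection{Definition}

From now on we write $G$ for $G_k$, and identify smooth $k$-groups with their groups of $k$-points. The Frobenius endomorphism $\varphi\colon G\to G$ is bijective and has zero differential. The unipotent radical of a group $H$ is denoted by $\Ru(H)$.

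Let $P_+$ (resp.\ $P_-$) be the group of $g\in G$ such that $\mu(t)g\mu(t)^{-1}$ has a limit as $t\to0$ (resp.\ $t\to\infty$). These are opposite parabolic subgroups with common Levi subgroup $L$. For $g\in P_\pm$, the limit in question is the component of $g$ in $L$, and we denote it by $\overline g$. Put $P:=P_-$ and $Q:=\varphi(P_+)$. The zip group consists of the pairs in $P\times Q$ whose Levi components correspond under $\varphi$, that is,
\[
E=\{(x,\varphi(y))\mid x\in P,\ y\in P_+,\ \overline x=\overline y\}.
\]
It is a smooth group: embedding $L$ by $l\mapsto(l,\varphi(l))$, we have
\begin{equation}\label{eq-E}
E=\bigl(\Ru(P)\times\Ru(Q)\bigr)\rtimes L.
\end{equation}
The stack $\GZip^\mu$ is the quotient $[E\backslash G]$ for the action $(a,b)\cdot g=agb^{-1}$.

\subsection{Group-theoretical notation}\label{sec-not}

Choose a Borel subgroup $B$ and a maximal torus $T\subset B$, both defined over $\FF_p$. Conjugating $\mu$ by $h\in G$ conjugates $E$ by $(h,\varphi(h))$, and the map $g\mapsto hg\varphi(h)^{-1}$ intertwines the two actions. Hence, as in \cite{Kos24}, there is no loss of generality in assuming that $\mu$ takes values in $T$ and that $B\subset P$. The Borel subgroup $B^+$ opposite to $B$ with respect to $T$ is then $\varphi$-stable, and $\Ru(P_+)\subset B^+\subset P_+$.

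\subsection{The open orbit}

\begin{proposition}\label{prop-open}
The orbit $U_\mu:=E\cdot1$ is open and dense in $G$.
\end{proposition}

\begin{proof}
Put $V:=\Ru(P_+)$ and $V_n:=\varphi^n(V)$. Since $B^+$ and $T$ are $\varphi$-stable, $V_n$ is a closed subgroup of $B^+\subset P_+$ normalized by $T$. Hence, for $y\in V_n$, the element $\overline y=\lim_{t\to0}\mu(t)y\mu(t)^{-1}$ lies in $V_n$. The pair $(\overline y,\varphi(y))\in E$ sends $\varphi(y)$ to $\overline y$, so $V_{n+1}\subset E\cdot V_n$. As $V_1=\Ru(Q)$ is contained in $U_\mu$, so is $V_n$ for all $n\geq1$. But $V$ is defined over a finite field, so $V=V_n$ for some $n\geq 1$. Thus $V\subset U_\mu$.

It follows that the morphism
\[
P\times V\to G,\qquad (x,v)\mapsto x\,v\,\varphi(\overline x)^{-1}
\]
takes values in $U_\mu$. Because $d\varphi=0$, its differential at $(1,1)$ is the sum map $\Lie(P)\oplus\Lie(V)\to\Lie(G)$, which is bijective. The morphism is therefore dominant, and $U_\mu$ is dense. Like any orbit, $U_\mu$ is open in its closure.
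\end{proof}

\section{\texorpdfstring{The Cox ring of $\GZip^\mu$}{The Cox ring of G-Zip}}

\subsection{Global sections of line bundles}

For $\lambda\in X^*(L)$, a global section of $\Lcal(\lambda)$ is by definition a function $f\in k[G]$ such that
\begin{equation}\label{eq-section}
f(agb^{-1})=\lambda(\overline a)f(g)\qquad\text{for all }(a,b)\in E,\ g\in G.
\end{equation}
Sections are multiplied as functions. Let $\Lambda\subset X^*(L)$ be the set of $\lambda$ for which $\Lcal(\lambda)$ has a nonzero global section.

\begin{lemma}\label{lem-sections}
For $\lambda\in\Lambda$, the space $H^0(\GZip^\mu,\Lcal(\lambda))$ is spanned by a unique section $f_\lambda$ with $f_\lambda(1)=1$, and $f_\lambda$ has no zero on $U_\mu$. The set $\Lambda$ is a monoid, and $f_\lambda f_\nu=f_{\lambda+\nu}$ for $\lambda,\nu\in\Lambda$.
\end{lemma}

\begin{proof}
Take $g=1$ in \eqref{eq-section}. If $f(1)\neq0$, then $f$ has no zero on $U_\mu$. If $f(1)=0$, then $f$ vanishes on $U_\mu$, so $f=0$ by Proposition \ref{prop-open}. Thus evaluation at $1$ is injective on sections of $\Lcal(\lambda)$, which gives the first assertion. For the second, the functions $1$ and $f_\lambda f_\nu$ are sections of weights $0$ and $\lambda+\nu$ taking the value $1$ at $1$.
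\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-main}
The $k$-algebra $\Cox(\GZip^\mu)$ is finitely generated.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-sections}, $\Cox(\GZip^\mu)$ is the monoid algebra $k[\Lambda]$, so we must show that the monoid $\Lambda$ is finitely generated. Let $D_1,\dots,D_r$ be those irreducible components of $G\setminus U_\mu$ which have codimension one in $G$. The divisor of $f_\lambda$ is supported on them, and we record it by the additive map
\[
d\colon\Lambda\to\NN^r,\qquad d(\lambda):=(\ord_{D_1}f_\lambda,\dots,\ord_{D_r}f_\lambda).
\]
Order $\NN^r$ coordinatewise. For $\lambda,\nu\in\Lambda$, we have
\begin{equation}\label{eq-divide}
d(\nu)\leq d(\lambda)\ \Longrightarrow\ \lambda-\nu\in\Lambda.
\end{equation}
Indeed, $f_\lambda/f_\nu$ then has no pole on the smooth variety $G$, so it is regular. It satisfies \eqref{eq-section} for the weight $\lambda-\nu$ on $U_\mu$, hence everywhere.

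Taking $\lambda=0$ in \eqref{eq-divide} shows that $\Lambda_0:=d^{-1}(0)$ is a subgroup of the lattice $X^*(L)$. It is thus finitely generated as a group, and hence as a monoid.

The set $d(\Lambda)\setminus\{0\}$ has only finitely many minimal elements $d(\nu_1),\dots,d(\nu_m)$. This is Dickson's lemma: by extracting a subsequence once for each coordinate, we find in any infinite sequence in $\NN^r$ an infinite non-decreasing subsequence, so a set of pairwise incomparable elements is finite.

Now let $\lambda\in\Lambda\setminus\Lambda_0$. Then $d(\nu_i)\leq d(\lambda)$ for some $i$, so $\lambda-\nu_i\in\Lambda$ by \eqref{eq-divide}, and $d(\lambda-\nu_i)$ has a smaller sum of coordinates than $d(\lambda)$. By induction on this sum, $\Lambda$ is generated by $\Lambda_0$ and $\nu_1,\dots,\nu_m$.
\end{proof}

\section{The ring of automorphic forms}

\subsection{Definition}

Keep the Borel pair of section \ref{sec-not}. For $\lambda\in X^*(T)$, let $\Vcal_I(\lambda)$ be the vector bundle on $\GZip^\mu$ defined by the representation $\ind_B^P(\lambda)$, on which $E$ acts through its projection to $P$. The ring of automorphic forms is
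\[
R_{\zip}:=\bigoplus_{\lambda\in X^*(T)}H^0(\GZip^\mu,\Vcal_I(\lambda)).
\]
Put $E':=E\cap(B\times G)$. Sections of $\Vcal_I(\lambda)$ correspond to the functions on $G$ which are semi-invariant of weight $\lambda$ under $E'$. By \cite[Proposition 5.1.1]{Kos19}, this correspondence gives an isomorphism of $k$-algebras
\begin{equation}\label{eq-Rzip}
R_{\zip}\simeq k[G]^{\Ru(E')}.
\end{equation}

\subsection{Finite generation}

The group $E'$ has no open orbit in $G$ unless $P=B$, so the method of Chapter 3 does not apply. We use instead the following result, which holds in every characteristic.

\begin{theorem}[{Grosshans, \cite{Gro83}; see also \cite[\S9, \S16]{Gro97}}]\label{thm-Gro}
Let $H$ be a connected reductive $k$-group acting rationally, by algebra automorphisms, on a finitely generated commutative $k$-algebra $A$. For any parabolic subgroup $H'\subset H$, the $k$-algebra $A^{\Ru(H')}$ is finitely generated.
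\end{theorem}

\begin{theorem}\label{thm-Rzip}
The $k$-algebra $R_{\zip}$ is finitely generated.
\end{theorem}

\begin{proof}
The group $N:=\Ru(P)\times\Ru(Q)$ is the unipotent radical of the parabolic subgroup $P\times Q$ of $G\times G$. Hence $A:=k[G]^N$ is finitely generated by Theorem \ref{thm-Gro}. By \eqref{eq-E}, the reductive group $L$ acts rationally on $A$ through $l\mapsto(l,\varphi(l))$. Moreover $E'=N\rtimes(B\cap L)$, so $\Ru(E')=N\rtimes\Ru(B\cap L)$, and \eqref{eq-Rzip} becomes
\[
R_{\zip}\simeq A^{\Ru(B\cap L)}.
\]
Since $B\cap L$ is a Borel subgroup of $L$, a second application of Theorem \ref{thm-Gro} concludes the proof.
\end{proof}

\begin{thebibliography}{PWZ15}

\bibitem[ACF18]{ACF18}
R.~Avdeev and S.~Cupit-Foutou, On the irreducible components of moduli schemes for affine spherical varieties, Transform. Groups 23 (2018), 299--327, arXiv:1406.1713.

\bibitem[Dic13]{Dic13}
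L.~E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors, Amer. J. Math. 35 (1913), 413--422.

\bibitem[Gro83]{Gro83}
F.~D. Grosshans, The invariants of unipotent radicals of parabolic subgroups, Invent. Math. 73 (1983), 1--9.

\bibitem[Gro97]{Gro97}
F.~D. Grosshans, Algebraic homogeneous spaces and invariant theory, vol. 1673 of Lecture Notes in Math., Springer, 1997.

\bibitem[IK21]{IK21}
N.~Imai and J.-S. Koskivirta, Automorphic vector bundles on the stack of $G$-zips, Forum Math. Sigma 9 (2021), Paper No. e37.

\bibitem[Kos19]{Kos19}
J.-S. Koskivirta, Automorphic forms on the stack of $G$-zips, Results Math. 74 (2019), no.~3, Paper No. 91.

\bibitem[Kos24]{Kos24}
J.-S. Koskivirta, The stack of $G$-zips is a Mori dream space, 2024, arXiv:2402.09852.

\bibitem[KW18]{KW18}
J.-S. Koskivirta and T.~Wedhorn, Generalized $\mu$-ordinary Hasse invariants, J. Algebra 502 (2018), 98--119.

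\bibitem[Lan56]{Lan56}
S.~Lang, Algebraic groups over finite fields, Amer. J. Math. 78 (1956), 555--563.

\bibitem[PWZ11]{PWZ11}
R.~Pink, T.~Wedhorn and P.~Ziegler, Algebraic zip data, Doc. Math. 16 (2011), 253--300.

\bibitem[PWZ15]{PWZ15}
R.~Pink, T.~Wedhorn and P.~Ziegler, $F$-zips with additional structure, Pacific J. Math. 274 (2015), no.~1, 183--236.

\bibitem[SK77]{SK77}
M.~Sato and T.~Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. 65 (1977), 1--155.

\bibitem[Zha18]{Zha18}
C.~Zhang, Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type, Canad. J. Math. 70 (2018), no.~2, 451--480.

\end{thebibliography}

\end{document}
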